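# Validation of suffix trees and suffix links is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a rooted tree without labels, is there a word whose suffix tree has this shape? For the Morris–Pratt failure function and many related structures, the analogous question can be answered in linear time. For suffix trees, efficient algorithms were known only when additional information is supplied. We prove that the problem is NP-complete, already for words over two letters. We then let the input include the suffix links of all inner nodes, and prove that this problem is NP-complete as well, already over four letters. Both results hold for ordered and unordered trees, with or without an end marker.

## 1 Introduction

The failure function of the Morris–Pratt algorithm describes how a word overlaps with itself without naming any letters. One way to understand such a structure is to characterise the objects that can arise as it. The algorithmic form of this task is called *validation*, or *reverse engineering*: given an object, decide whether some word produces it.

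For failure functions, validation is well understood. Border arrays can be validated in linear time [4, 5]. Gawrychowski, Jeż and Jeż [7] do this in real time, and also give an online algorithm for the Knuth–Morris–Pratt function. Linear time suffices for prefix tables [3], suffix automata and suffix arrays [1] too.

The suffix tree [13] describes the repetitions among all factors of a word, and its suffix links play the role of a failure function. It gives rise to two validation problems.

- *Suffix tree validation:* given an unlabelled rooted tree, is it the suffix tree of some word?
- *Suffix link validation:* given an unlabelled rooted tree and a function on its inner nodes, are they the suffix tree and the suffix links of some word?

I, Inenaga, Bannai and Takeda [8] gave a linear algorithm for ordered trees that come with suffix links and with the first letter of every edge. Over two letters they can do without the first letters. Cazaux and Rivals [2] gave another characterisation of trees with links. Starikovskaya and Vildhøj [10] removed the need for an end marker, again assuming that links and first letters are given. To our knowledge, the complexity of both problems above has remained open.

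We settle both. **Suffix tree validation is NP-complete, even over two letters** (Theorem 1). The alphabet size is optimal, since one letter is trivial. **Suffix link validation is NP-complete, even over four letters** (Theorem 2). So unless P = NP, suffix trees have no efficiently testable characterisation of the kind known for failure functions. Unless NP = coNP, invalid trees do not even have short certificates of invalidity in general.

The closest earlier result is by Kärkkäinen, Piątkowski and Puglisi [9], who proved that inferring a binary word from its LCP array is NP-complete. An LCP array specifies an ordered suffix tree together with the string depths of its inner nodes. We take from their work the idea that exchanging two equal subtrees switches several parts of the word simultaneously. Their theorem does not imply ours, because erasing depths and order can make an invalid instance valid. Our main task is to build a tree whose shape alone forces the relevant labels. The second reduction builds on the view, due to [8], that a word is a tour through its tree.

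## 2 Preliminaries

Consider a finite set of finite or infinite words, none of which is a prefix of another. Its (compacted) *trie* has a root labelled with the empty word, a leaf for every word of the set, and an inner node for every longest common prefix of two of these words. Ancestors correspond to prefixes, and children are ordered lexicographically.

We write $N(u)$ for the number of words of the set that start with $u$. If $N(u)>0$, then $\operatorname{node}(u)$ is the highest node whose label starts with $u$. It has $N(u)$ leaves in its subtree.

The *suffix tree* of a nonempty word $X$ is the trie of the suffixes that occur only once in $X$. The *suffix link* of an inner node labelled $au$, where $a$ is a letter, leads to the node labelled $u$.

Each validation problem has four versions. The order of children may be prescribed or ignored. Independently, the word may be arbitrary (*unmarked*) or required to have the form $X\bot$ (*marked*). Here $\bot$ is a smallest letter that does not occur in $X$, and we do not count it in the alphabet size. In every version, the degree of the root determines the number of letters.

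It is convenient to pass to infinite words. An ultimately periodic word $\omega$ has a finite set $\operatorname{Suf}(\omega)$ of distinct suffixes.

**Lemma 1.** *Suffix trees are exactly the tries of the sets $\operatorname{Suf}(\omega)$ for ultimately periodic $\omega$. The correspondence preserves order and inner labels, and $X\bot$ corresponds to $X\bot^\infty$. Every suffix tree with $n$ leaves comes from a word of length at most $n^2+n$.*

*Proof.* The suffixes occurring once in $X$ start at positions $1,\dots,n$ for some $n$. The possibly empty suffix at position $n+1$ also occurs at some position $j\le n$. Extend $X$ to an infinite word that has period $n+1-j$ from position $j$ on. Its distinct suffixes start at $1,\dots,n$ and have the same trie. For a marked word take $j=n$.

Conversely, let $\omega$ have $n$ distinct suffixes, necessarily those at positions $1,\dots,n$. Two suffixes that agree on $n^2$ letters are equal, since some pair of suffixes repeats while they are compared. So in the prefix of $\omega$ of length $n^2+n$, exactly the first $n$ suffixes occur once, and they have the required trie. ∎

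In particular, all versions of both problems belong to NP.

Call $a\xi\in\operatorname{Suf}(\omega)$ a *predecessor* of $\xi$. Deleting the first letter maps each of the $n$ suffixes to the next one, and the last to some suffix in the list. This gives the following facts.

- **(S1)** This map has exactly one cycle.
- **(S2)** Every suffix has exactly one predecessor, except that $\omega$ may have none and one suffix, the *junction*, may have two.
- **(S3)** If $v$ is a factor of $u$, then $N(u)\le N(v)$.

In the marked case the junction is $\bot^\infty$, and by (S3) no inner label contains $\bot$.

Below, $\chi$ denotes $\bot$ in the marked versions and the letter $1$ in the unmarked ones. Each reduction constructs an ordered tree $T$. Positive instances make $T$ valid as an ordered tree, and negative instances make it invalid even as an unordered tree. One proof therefore covers all four versions.

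## 3 Suffix tree validation

We reduce from three-dimensional matching, which is NP-complete [6]. We are given disjoint sets $U_1,U_2,U_3$ and a set of triples from $U_1\times U_2\times U_3$. The question is whether there is a *perfect matching*, that is, a set of triples covering each element exactly once. We may assume that each element lies in some triple. We replace the instance by the union of three disjoint copies of it.

### Overview of the reduction

We describe a binary word by a sequence of positive integers, called *symbols*, using the notation
$$\langle a_1a_2\cdots a_\ell\rangle=1\,0^{a_1}\,1\,0^{a_2}\,1\cdots 0^{a_\ell}\,1 .$$

Every triple gives a switch whose position cannot be seen in the shape of the tree. Every element gives a collection of short sequences, which join into a single sequence precisely when one of its switches is on. Repeating these sequences produces subtrees of recognisable sizes. Further symbols, called *rulers*, let us recover lengths of runs from these sizes.

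### Symbols and steps

For a triple $t$ introduce *switch symbols* $p_t,\bar p_t,q_t,\bar q_t$. For an element $e$ lying in triples $t_1,\dots,t_k$, introduce *strand symbols* $x_0,\dots,x_k,y_1,\dots,y_k$ and one more symbol $z$. These are private to $e$, although we omit $e$ from the notation. Put $y_0=y_k$.

Let $A$ be any set of triples. For $i=1,\dots,k$ and $t=t_i$, the element $e$ has two *steps*:
$$
\begin{array}{lll}
x_{i-1}\,p_t\,q_t\,x_i, & \quad y_i\,\bar p_t\,\bar q_t\,y_{i-1} & \quad\text{if } t\notin A,\\[2pt]
x_{i-1}\,p_t\,\bar q_t\,y_{i-1}, & \quad y_i\,\bar p_t\,q_t\,x_i & \quad\text{if } t\in A.
\end{array}
$$
We view a step as an arc from its first symbol to its last.

**Lemma 2.** *If $A$ covers $e$ exactly once, the steps of $e$ form a single path from $x_0$ to $x_k$ that visits every strand symbol of $e$ once. Otherwise some of them form a cycle.*

*Proof.* If only $t_i$ belongs to $A$, the path goes from $x_0$ to $x_{i-1}$, then through all the $y$'s in cyclically decreasing order from $y_{i-1}$ to $y_i$, and then from $x_i$ to $x_k$.

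If no $t_i$ belongs to $A$, the $y$'s form a cycle. If $i<j$ are the first two indices with $t_i,t_j\in A$, then $x_i,\dots,x_{j-1},y_{j-1},\dots,y_i$ is a cycle. ∎

In the first case, let $W_e$ be the sequence of all symbols along the path, including the switch symbols.

We now assign integer values to the symbols. List the symbols of the elements of $U_1$, then those of $U_2$, then those of $U_3$, and then $p_t,\bar p_t,q_t,\bar q_t$ for each $t$. Insert a new symbol, a *ruler*, at both ends of the list and between every two neighbours, **except between $q_t$ and $\bar q_t$**. Number the resulting list $1,\dots,L$.

Put $\mu_1=4$, $\mu_2=10$ and $\mu_3=22$, and let $\mu(e)=\mu_d$ for $e\in U_d$. Each weight is less than half of the next. Fix a list $B_1,\dots,B_h$ of *blocks* consisting of:

- 42 empty blocks;
- for every ruler, 40 blocks containing just this ruler;
- for every element $e$, $\mu(e)/2$ blocks $W_e$ and $\mu(e)/2$ blocks $W_e\,z$.

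For a general $A$, the expression $W_e$ in this list is only a name.

The *separators* are the symbols $s_j=L+j$ for $1\le j\le h$, and a larger symbol $s_0$. Put $m=s_h$. Define the *frequency* $f$ of a symbol as follows.

| symbol | ruler | switch symbol | strand symbol of $e$ | $z$ of $e$ | separator |
|---|---|---|---|---|---|
| $f$ | 40 | 36 | $\mu(e)$ | $\mu(e)/2$ | 1 |

Let $H$ be the sum of all frequencies, and set $s_0=m+H+2$. For an integer $a$ that is not a symbol, put $f(a)=0$.

When $A$ is a perfect matching, the intended word is
$$\omega_A=0^{s_0}\,\langle B_1\,s_1\,B_2\,s_2\cdots B_h\,s_h\rangle\,\chi^\infty .$$

### Construction of the tree

We must construct the tree of $\omega_A$ without knowing a perfect matching. To do so, we define a set of *keys* for every $A$.

First, each block $B_j$ contributes some sequences of symbols, called *pieces*.

- If $B_j$ is empty or a ruler, its only piece is $s_{j-1}B_js_j$.
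- If $B_j=W_eD$, with $D$ empty or equal to $z$, its pieces are $s_{j-1}x_0$, all the steps of $e$, and $x_kDs_j$. For such a block, define the word $\theta_j$ by $1\theta_j=\langle Ds_j\rangle$.

For each piece $a_0a_1\cdots a_\ell$ of $B_j$, take all suffixes of $0^{a_0}\langle a_1\cdots a_\ell\rangle$ that are at least as long as $\langle a_\ell\rangle$. If $a_\ell$ is a strand symbol, append $\theta_j$ to each of them. The resulting words are keys. We add the *final keys* $0^i1\chi$ for $0\le i\le m$, and also $\bot$ in the marked case.

A key of $B_j$ ends with $\langle s_j\rangle$ and contains no other encoded separator. Its piece is identified by the encoded strand symbol it contains, or by the absence of one. Only final keys contain $11$ or $\bot$. It follows that the keys are distinct and none is a prefix of another. Let $T_A$ be their trie.

**Lemma 3.** *The ordered shape of $T_A$ does not depend on $A$. If $A$ is a perfect matching, it is the shape of the trie of $\operatorname{Suf}(\omega_A)$.*

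*Proof.* Change the membership of one triple $t$ in $A$. The symbols following $q_t$ and $\bar q_t$ stay the same. So the only keys affected are those starting with $0^i\langle a\rangle$, where $a$ is a switch symbol of $t$.

Let $a\in\{p_t,\bar p_t\}$. Three steps contain $a$, one for each element of $t$. Write them as $l_d\,a\,q\,r_d$ for $d=1,2,3$, so that $r_1<r_2<r_3$. The keys starting with $0^i\langle a\rangle$ are the words $0^i\langle a\,q\,r_d\rangle\theta_j$, where $l_d\ge i$ and $B_j$ is a block of the $d$-th element. The change replaces $q$ by its twin and $r_1,r_2,r_3$ by another increasing triple. This preserves the ordered shape of the subtree.

Now consider the keys starting with $0^i\langle q_t\rangle$ or $0^i\langle\bar q_t\rangle$. For $i\le p_t$ they do not change, and for $i>\bar p_t$ there are none. For $p_t<i\le\bar p_t$ exactly one of the two subtrees is present, and it is replaced by the other. As before, they have the same shape. Since $\bar q_t=q_t+1$, the point of attachment moves by one letter along $0^i10^\infty$, to a place where nothing else branches off. This proves the first claim.

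Let $A$ be a perfect matching. Cut every suffix of $\omega_A$ after its first factor $\langle s_j\rangle$. This factor occurs once in $\omega_A$, so the shape of the trie is unchanged. The suffixes without such a factor correspond to the final keys.

Suppose a cut suffix contains an encoded strand symbol, and let $u\langle x\rangle$ be its shortest prefix ending with one. All cut suffixes with this prefix continue with the same remainder of $W_e$, since $x$ occurs once in $W_e$ and in no other sequence $W_{e'}$. Deleting this remainder only shortens an edge. After all these deletions we obtain exactly the keys. ∎

The reduction outputs the shape of $T=T_\emptyset$. It has $O(H^2)$ leaves and can be computed in polynomial time.

Let $f_A(a,b)$ be the number of times $b$ directly follows $a$ in the pieces of all blocks. This number depends on $A$ only when $b$ is some $q_t$ or $\bar q_t$. Each such adjacency gives one key starting with $0^i\langle b\rangle$ for every $0\le i\le a$. We obtain three properties of $T$.

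**(T1)** For $0\le j\le m$,
$$N(0^j1)=\sum_{a\ge j}f(a)\ge2,\qquad N(0^{j+1})\ge s_0-j\ge H+2 .$$
For $j\ge1$, the node $0^j$ has exactly two children, $\operatorname{node}(0^{j+1})$ and $\operatorname{node}(0^j1)$. In particular, $N(1)=H$ and $N(0^m1)=2$.

**(T2)** For $0\le i\le L+1$ and $1\le b\le L$,
$$N(0^i\langle b\rangle)=\sum_{a\ge i}f_\emptyset(a,b).$$
This number is 40 if $b$ is a ruler. Otherwise it is zero or lies between 2 and 36.

If it is nonzero, then $0^i10^b$ is a node with exactly two children. One is $\operatorname{node}(0^i\langle b\rangle)$, which we call a *tooth*. The other has at least 42 leaves, because of the empty blocks. For fixed $i$, the parents of the teeth are consecutive nodes on a path from $0^i10$ to $0^i10^L$. We call this path the *$i$-th comb*.

**(T3)** For every strand symbol $x$ of $e$, $\operatorname{node}(\langle x\rangle)$ has two children, with $\mu(e)/2$ leaves each. They correspond to the blocks with and without $z$.

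### Recovering a matching

Suppose that $T$, as an unordered tree, is isomorphic to the trie of $\Omega=\operatorname{Suf}(\omega)$, where $\omega$ has the form $X\bot^\infty$ in the marked case. Identify the two trees through this isomorphism. We write $N'$ and $\operatorname{node}'$ for the quantities defined by $\Omega$, and call the labels defined by $\Omega$ *new labels*.

Apart from the leaf $\bot$, the root has two children. So $\omega$ has two ordinary letters, and we name them so that $\operatorname{node}'(0)=\operatorname{node}(0)$ and $\operatorname{node}'(1)=\operatorname{node}(1)$.

We recover first the lengths of runs, then the pairs of adjacent runs, and finally the steps.

**Lemma 4.** *For $0\le j\le m$ we have $\operatorname{node}'(0^j1)=\operatorname{node}(0^j1)$. For every integer $b\ge0$ we have $N'(10^b1)\le41$, and $N'(10^b1)\le37$ unless $b$ is a ruler.*

*Proof.* We prove the first claim by induction, together with $\operatorname{node}'(0^{j+1})=\operatorname{node}(0^{j+1})$. Both hold for $j=0$.

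Let $j\ge1$. At least $H+2$ words of $\Omega$ start with $0^j$. They cannot all continue with $0$: since $\Omega$ is closed under taking suffixes, they would all equal $0^\infty$. By (S3), at most $H$ of them continue with $1$ and at most one with $\bot$, so some continue with $0$. Hence the new label of $\operatorname{node}(0^j)$ is $0^j$.

The child $\operatorname{node}(0^{j+1})$ has more than $H$ leaves, so it is reached by the letter $0$. The other child is not a leaf, so it is reached by $1$. This completes the induction.

For $b<m$, (S2) and (T1) give
$$N'(10^b1)\le N'(0^b1)+1-N'(0^{b+1}1)=f(b)+1 .$$
For $b\ge m$, (S3) gives $N'(10^b1)\le N'(0^m1)=2$. ∎

**Lemma 5.** *There is a set $A$ of triples such that, for $0\le i\le L+1$ and $1\le b\le L$,*
$$N'(0^i\langle b\rangle)=\sum_{a\ge i}f_A(a,b). \tag{1}$$
*Moreover, $\operatorname{node}'(\langle b\rangle)=\operatorname{node}(\langle b\rangle)$ for $1\le b\le L$.*

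*Proof.* Fix $i$. By Lemma 4, all new labels in the subtree of $\operatorname{node}(0^i1)$ start with $0^i1$. If a node in this subtree has at least 42 leaves, its new label cannot contain a second $1$, by Lemma 4 and (S3). So it has the form $0^i10^{b'}$.

This applies to every node of the $i$-th comb and to its large child. Thus a comb node with old label $0^i10^b$ has a new label $0^i10^{b'}$, and its large child is reached by $0$. Its tooth is not a leaf, so it is reached by $1$ and equals $\operatorname{node}'(0^i10^{b'}1)$. The map $b\mapsto b'$ is strictly increasing.

Every ruler has a tooth with 40 leaves. By Lemma 4, the map sends rulers to rulers. Being strictly increasing, it fixes each of them. Any other $b$ stays between the same two rulers. Hence $b'=b$, with one possible exception: if only one of $q_t,\bar q_t$ has a tooth, it may be mapped to the other. For $i=0$ all teeth are present, which proves the last claim of the lemma.

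The new labels of the comb run from $0^i10$ to $0^i10^L$, and only teeth branch off this path. So every word of $\Omega$ that starts with $0^i\langle b\rangle$, for $1\le b\le L$, lies below a tooth. This proves (1), for any $A$, except when $b\in\{q_t,\bar q_t\}$ and $p_t<i\le\bar p_t$.

In that range, one of $N'(0^i\langle q_t\rangle)$ and $N'(0^i\langle\bar q_t\rangle)$ is 36 and the other is zero. Both are nonincreasing in $i$ by (S3), so the same one is nonzero throughout. Put $t$ into $A$ exactly when it is the first. Then (1) holds in all cases. ∎

Fix this set $A$. Call a symbol $a$ *exceptional* if $\omega$ or the junction starts with $0^a1$. There are at most two exceptional symbols. So one of the three copies of the instance has none, and we call it the *clean copy*.

**Lemma 6.** *Let $l\,p\,q\,r$ be a step of the clean copy. Every word of $\Omega$ that starts with $\langle l\rangle$ starts with $\langle l\,p\,q\,r\rangle$.*

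*Proof.* If $a\le L$ is not exceptional, then (S2) and (1) give, for $1\le b\le L$,
$$N'(\langle ab\rangle)=N'(0^a\langle b\rangle)-N'(0^{a+1}\langle b\rangle)=f_A(a,b).$$
If $a$ is one of the first three symbols of a step, these numbers add up to $f(a)=N'(\langle a\rangle)$. They therefore account for all words starting with $\langle a\rangle$.

Let $l_d\,p\,q\,r_d$, for $d=1,2,3$, be the three steps containing $p$. Here $l_1<l_2<l_3$ and $r_1<r_2<r_3$, and both $l_d$ and $r_d$ have frequency $\mu_d$. By the previous paragraph, each word starting with $\langle l_d\rangle$ starts with $\langle l_d\,p\,q\,r_j\rangle$ for some $j$. We show that $j=d$, for $d=3,2,1$ in turn.

Suppose that $j>d$ for some word $10^{l_d}\xi$. Its suffix $\xi$ starts with $\langle p\,q\,r_j\rangle$, and by (S3) at most $\mu_j$ words of $\Omega$ do so. By the claim for $j$, there are $\mu_j$ distinct words $10^{l_j}\xi'$ with $\xi'$ of this kind. Hence $10^{l_j}\xi\in\Omega$. As $l_j>l_d$, the word $0^{l_d}\xi$ has two predecessors. This makes $l_d$ exceptional, a contradiction.

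Now let $j$ be the smallest index that occurs, and suppose that $j<d$. All $\mu_d$ words start with $u=\langle l_d\,p\,q\rangle0^{r_j}$. At least one and at most $\mu_j<\mu_d/2$ of them continue with $1$. So $u$ is the new label of $\operatorname{node}'(\langle l_d\rangle)$, and this node has a child with fewer than $\mu_d/2$ leaves. This contradicts Lemma 5 and (T3). ∎

**Theorem 1.** *Suffix tree validation is NP-complete, even over two letters. This holds for ordered and unordered trees, with or without an end marker.*

*Proof.* If there is a perfect matching, then $T$ is valid as an ordered tree, by Lemmas 1 and 3.

Conversely, suppose that $T$ is valid as an unordered tree, and take $A$ from Lemma 5. Assume that some element $e$ of the clean copy is not covered exactly once. By Lemma 2, some of its steps form a cycle. Let $l$ be a strand symbol on this cycle.

Applying Lemma 6 repeatedly determines every letter of a word of $\Omega$ that starts with $\langle l\rangle$. So $N'(\langle l\rangle)\le1$, whereas Lemma 5 gives $N'(\langle l\rangle)=\mu(e)\ge4$. Hence $A$, restricted to the clean copy, is a perfect matching. ∎

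## 4 Suffix link validation

Suffix links determine all inner labels up to renaming the letters, so they would reveal the switches of Section 3. They need not determine the first letter of an edge leading to a leaf. We hide a truth assignment in these letters.

The hard task will be to join pieces into one path when each choice is restricted to an interval. A related task appears in the bottleneck Gilmore–Gomory problem, which is NP-complete [12]. We give a direct reduction from CNF satisfiability.

### Ports and tiles

Let $F$ be the conjunction of four variable-disjoint copies of a CNF formula with nonempty clauses. We first apply the standard occurrence-splitting transformation [11].

Number the occurrences of literals $g=1,\dots,G$, and replace the $g$-th by a new variable $v_g$. Suppose an old variable has occurrences $g_1,\dots,g_k$. Let $\ell_i$ be $v_{g_i}$ if that occurrence was positive, and $\neg v_{g_i}$ otherwise. Add the clauses $\ell_i\vee\neg\ell_{i+1}$, with indices taken cyclically. They force all $\ell_i$ to be equal. So satisfiability is preserved, and in a satisfying assignment each added clause has exactly one true literal.

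Each $g$ has four *ports*:

- $(g,1)$ is the occurrence of $\neg v_g$ in an added clause;
- $(g,2)$ belongs to no clause;
- $(g,3)$ is the occurrence of $v_g$ in an added clause;
- $(g,4)$ is the occurrence of $v_g$ in an original clause.

Order the ports of each clause cyclically, which gives each of them a *successor*. For $g<G$, the successor of $(g,2)$ is $(g+1,2)$.

The alphabet is $\{1,2,3,4\}$. Define the intervals
$$I_1=\{1,2\},\qquad I_2=\{1,2,3,4\},\qquad I_3=\{2,3\},\qquad I_4=\{3,4\}.$$

The *core* of $g$ is the word $w_g=2\,1^{g+2}\,2$. A *tile* is a word $a\,w_g\,c$, where $a$ and $c$ are letters. It is *open* if $c\in I_a$, and *closed* otherwise. In a concatenation of tiles, runs of 1's outside the cores have length at most two. So cores occur only in their intended places, even if $\chi^\infty$ is appended.

If $(g',a')$ is the successor of $(g,c)$, put
$$E_{g,c}=w_g\,c\,a'\,w_{g'} .$$
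For every port $(g,c)$ with $c\ne2$, every $a$ with $c\notin I_a$, and every $c'\notin I_{a'}$, take two copies of $a\,E_{g,c}\,c'$. Such letters $a$ and $c'$ exist for each of these ports. Let $Z$ be the concatenation of all these words. It consists of closed tiles, and contains every closed tile at least twice.

A *setting* $\rho$ chooses for each $g$ a permutation $\rho_g$ of the alphabet with $\rho_g(a)\in I_a$ for all $a$. It assigns to the port $(g,a)$ the open tile $a\,w_g\,\rho_g(a)$. We let this tile be followed by the tile of the successor of $(g,\rho_g(a))$.

The $4G$ tiles then form one path and possibly some cycles. The path spells a word $P_\rho$ that begins with $2w_1$ and ends with $w_G2$.

**Lemma 7.** *If $F$ is satisfiable, some setting has no cycles.*

*Proof.* Take a satisfying assignment, and choose one true literal in each original clause. Define $\rho_g$ as follows.

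- If $v_g$ is false, it exchanges 1 and 2.
- If $v_g$ is true but not chosen, it exchanges 2 and 3.
- If $v_g$ is chosen, it maps $2\mapsto4\mapsto3\mapsto2$.

Exactly one port of each clause is moved by these permutations.

The path enters $g$ at port 2. In the first two cases it goes once around the clause of port 1 or port 3, and leaves through port 2. In the third case it goes around the clause of port 4, then around the clause of port 3, and leaves through port 2. Thus it traverses every clause and visits all tiles. ∎

### Construction of the tree

Let $\Omega_\rho$ consist of the suffixes of $ZP_\rho\chi^\infty$ and the suffixes of $C^\infty$ for every cycle $C$ of tiles. This set is closed under taking suffixes, so its trie has suffix links.

**Lemma 8.** *The ordered shape of the trie of $\Omega_\rho$, its inner labels and its suffix links do not depend on $\rho$.*

*Proof.* Cut each word of $\Omega_\rho$ after its first open tile. That tile determines everything after it, so the cut changes only labels of leaves.

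The cut words have the form $u\,\rho_g(a)$. Here $u$ ranges over the suffixes, of length at least $|aw_g|$, of the word $E$ that leads to the port $(g,a)$. For the port $(1,2)$, use $Z2w_1$ in place of $E$. Call $u$ the *fixed part*. The words with no open tile are the suffixes of $w_G2\chi^\infty$, and each is its own fixed part.

The fixed parts are distinct, contain no open tile, and do not depend on $\rho$. Consider two of them, $u$ and $u'$. If neither is a prefix of the other, they determine the order and the longest common prefix of the two words.

Otherwise, let $u$ be a prefix of $u'$ and end with $aw_g$. The next letter of $u'$ lies outside $I_a$, while $\rho_g(a)$ lies inside. So the longest common prefix is $u$. Since $I_a$ is an interval, the order does not depend on $\rho_g(a)$ either.

Thus the ordered shape and inner labels are independent of $\rho$. The inner labels determine the links. ∎

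The reduction outputs the shape $T$ and the suffix links for the setting in which every $\rho_g$ is the identity. They can be computed in polynomial time. Below, $N$ refers to this setting.

### Recovering an assignment

Suppose that $T$, with its links but without its order, is the trie of $\Omega=\operatorname{Suf}(\omega)$. As before, $\omega=X\bot^\infty$ in the marked case, and $N'$ refers to $\Omega$.

Name the letters of $\omega$ after the children of the root. An inner label consists of its first letter followed by the label of its suffix link. By induction, all inner labels coincide with the original ones. Therefore
$$N'(u)=N(u)\qquad\text{whenever } N(u)\ge2. \tag{2}$$
This applies to every word that occurs twice in $Z$.

Call $g$ *exceptional* if $\omega$ or the junction starts with $w_g$, or if $w_g\bot$ occurs in $\omega$. The junction matters only in the unmarked case, and $\bot$ only in the marked case. So there are at most two exceptional indices, and at least two of the four copies of the formula have none. We call these copies *clean*.

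Let $g$ belong to a clean copy. Every word of $\Omega$ starting with $w_g$ has exactly one predecessor. Call the word *live* if this predecessor starts with an open tile.

**Lemma 9.** *For every port $(g,c)$ of a clean copy, exactly one live word $\xi_{g,c}$ starts with $w_gc$. If $c\ne2$ and $(g',a')$ is the successor of $(g,c)$, then $\xi_{g,c}$ starts with $E_{g,c}\,c'$ for some $c'\in I_{a'}$.*

*Proof.* If $u$ starts with $w_gc$, the number of live words starting with $u$ is
$$N'(u)-\sum_{a:\ c\notin I_a}N'(au). \tag{3}$$

Consider $u=w_gc$ and, for $c\ne2$, also $u=E_{g,c}$ and $u=E_{g,c}\,c'$ with $c'\in\{1,2,3,4\}\setminus I_{a'}$. In each case, all words appearing in (3) occur twice in $Z$. By (2), the value of (3) is the same as in the identity setting.

In that setting the only open tile ending with $w_gc$ is $c\,w_g\,c$. For $c\neq 2$ it is followed by the open tile $a'w_{g'}a'$. So the three values are 1, 1 and 0, respectively. Finally, $E_{g,c}$ cannot be followed by $\bot$, because $g'$ is not exceptional. ∎

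**Theorem 2.** *Suffix link validation is NP-complete, even over four letters. This holds for ordered and unordered trees, with or without an end marker.*

*Proof.* If $F$ is satisfiable, Lemma 7 gives a setting with $\Omega_\rho=\operatorname{Suf}(ZP_\rho\chi^\infty)$. By Lemmas 1 and 8, the ordered tree $T$ and its links are valid.

Conversely, suppose they are valid without the order, and consider a clean copy. In the notation of Lemma 9, put $\sigma_{g'}(a')=c'$. This defines $\sigma_g(a)\in I_a$ for every $g$ in the copy and every $a\in\{1,3,4\}$.

The suffix of $\xi_{g,c}$ starting at its second core is live, so it equals $\xi_{g',c'}$. Its unique predecessor starts with $a'$. Thus $c'$ determines $a'$, and each $\sigma_g$ is injective.

Declare $v_g$ true if $\sigma_g(1)=1$, and false if $\sigma_g(1)=2$. In the second case, injectivity forces $\sigma_g(3)=3$ and then $\sigma_g(4)=4$. Hence $\sigma_g(a)=a$ whenever the literal at port $(g,a)$ is false.

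Suppose some clause is false. For each of its ports $(g,c)$, with successor $(g',a')$, we have
$$\xi_{g,c}=w_g\,c\,a'\,\xi_{g',a'} .$$
Going around the clause, we find that $\xi_{g,c}$ is purely periodic and contains only cores of this copy.

If both clean copies had a false clause, deleting first letters would have two different cycles on $\Omega$, contrary to (S1). So one copy is satisfied, and $F$ is satisfiable. ∎

### Remarks

The proof of Theorem 2 remains valid if the input includes the full label of every inner node. With the first letters of all edges, validation takes linear time [8, 10]. Withholding only the letters on leaf edges therefore turns a linear-time problem into an NP-complete one.

For ordered trees of marked binary words, the links make the same difference. With them, validation takes linear time [8]. Without them, it is NP-complete by Theorem 1.

## Open problems

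Theorem 2 and the binary algorithm of [8] leave open the complexity of suffix link validation over three letters.

Also, the trees of Section 3 are deep, since symbols are written in unary. Is suffix tree validation still hard for binary trees of logarithmic height?
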